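# The threshold dimension of a matroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold dimension of a rank-$k$ matroid is the least number of linear inequalities that separate its bases from all other $k$-sets. Partida classified the matroids of threshold dimension one. We extend his theorem to all dimensions in two ways. For shifted matroids we give an exact formula. For arbitrary connected matroids of threshold dimension at most $d$, we show that the longest possible chain of cyclic flats has length $d^{(1+o(1))d}$. This leads to a characterization of the classes of bounded threshold dimension. The method also shows that $(1+o(1))\log n/\log\log n$ inequalities are necessary and sufficient to separate the standard $n$-simplex from the other lattice points of any box $[-q,q]^n$.

## 1. Introduction

Let $M$ be a matroid of rank $k$ on $E$, with rank function $r$. A *non-basis* is a $k$-subset of $E$ that is not a basis. The *threshold dimension* $\tau(M)$ is the least $d\ge1$ for which there are $w:E\to\mathbb R^d$ and $\theta\in\mathbb R^d$ such that, for every $k$-set $X$,

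$$X\text{ is a basis}\iff w(X):=\sum_{e\in X}w(e)\le\theta. \tag{1}$$

Vectors are compared coordinatewise. The *threshold matroids* are those with $\tau(M)=1$.

For $T\subseteq[n]$, the *shifted matroid* $\langle T\rangle$ has as bases the $|T|$-sets that are componentwise at most $T$ when listed in increasing order. The *blocks* of $T$ are its maximal intervals. The *gaps* are the maximal intervals of $[n]\setminus T$.

### Previous results

Every threshold matroid is shifted. Deza and Onn [DO] proved the converse for paving, binary and rank-three matroids. Partida [P, Theorem 3] then gave the complete classification.

> A coloopless shifted matroid $\langle T\rangle$ is threshold if and only if $T$ has at most two blocks, or has three blocks and its second block or second gap has size one.

He deduced that there are $\Theta(n^6)$ threshold matroids on $n$ elements and that almost no shifted matroid is threshold. He also showed that every non-threshold matroid has two conflicting non-bases [P, Theorems 1, 2 and 4]. Here non-bases $D,D'$ *conflict* if $\mathbf 1_D+\mathbf 1_{D'}=\mathbf 1_B+\mathbf 1_{B'}$ for some bases $B,B'$.

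I know of no earlier structural result for $\tau(M)\le d$ with $d\geq2$. Related work separates sets of *all* sizes: see Chvátal and Hammer [CH] for graphs, Giles and Kannan [GK] for independent sets of matroids, and Freixas and Puente [FP] for simple games. This gives different parameters. For instance, $\langle246\rangle$ is threshold, but one inequality does not describe its independent sets [P, Section 2.2].

### New results

Loops and coloops do not affect $\tau$. After removing them from a shifted matroid $\langle T\rangle$, the ground set is a concatenation $G_1T_1G_2T_2\cdots G_hT_h$ of nonempty gaps $G_i$ and blocks $T_i$. Call an index $i\in\{2,\dots,h-1\}$ *thin* if $|G_i|=1$ or $|T_i|=1$.

**Theorem A.** *Let $M$ be a shifted matroid. If $h\le1$, then $\tau(M)=1$. If $h\ge2$, then*

$$\tau(M)=h-1-\sum_{I}\left\lceil |I|/2\right\rceil,$$

*where $I$ ranges over the maximal intervals of thin indices. Moreover:*

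1. *If $M$ has a non-basis, then $\tau(M)$ is the largest size of a family of pairwise conflicting non-bases.*
2. *Almost all shifted matroids on $n$ elements have $\tau(M)=(1/7+o(1))n$.*

Partida's classification is the case $\tau(M)=1$ of this formula.

Matroids with $\tau\ge2$ need not be shifted, so we need a replacement for the number of blocks. A *cyclic flat* is a flat that is a union of circuits. The *height* of $M$ is the largest $h$ for which there is a chain $Z_0\subsetneq\dots\subsetneq Z_h$ of cyclic flats. For a shifted matroid it is the number $h$ above; see [BM] for background. Define

$$H(d)=\sup\{\text{height of }M:\ M\text{ connected},\ \tau(M)\le d\}.$$

Partida's theorem gives $H(1)=3$. Theorem A shows that a shifted matroid with $\tau\le d$ has height at most $2d+1$. For general connected matroids the height is still bounded, but it can be superexponential in $d$.

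**Theorem B.** *There are constants $c,C>0$ such that, for every $d\ge2$,*

$$\left(\frac{c\,d}{\log d}\right)^{d}\le H(d)\le\left(C\,d\log^2d\right)^{d}.$$

*Thus every connected matroid of height $h$ has $\tau\ge(1-o(1))\log h/\log\log h$. The graphic matroids $M(K_{2,m})$ attain this bound asymptotically.*

Two elements are *clones* if transposing them is an automorphism. This is an equivalence relation.

**Theorem C.**

1. *If $\tau(M)\le d$, then at most $d$ components of $M$ are non-uniform, and each component has at most $H(d)^d$ clone classes.*
2. *If the non-uniform components of $M$ have $c$ clone classes in total, then $\tau(M)\le 2^c+2$.*
3. *Fix $d\ge2$. Up to isomorphism, the number of $n$-element matroids with $\tau\le d$ is*
$$\exp\left(\bigl(3(\zeta(3)/4)^{1/3}+o(1)\bigr)n^{2/3}\right).$$
*Only polynomially many of them are connected.*

So a class of matroids has bounded threshold dimension if and only if the total number of clone classes in the non-uniform components is bounded.

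The last result concerns $\Delta_n=\{0,e_1,\dots,e_n\}$. Its *relaxation complexity* $\operatorname{rc}(\Delta_n)$ is the least number of linear inequalities whose integer solutions are exactly $\Delta_n$ [KW]. Let $\operatorname{rc}_q(\Delta_n)$ be the same quantity when only the points of $\{-q,\dots,q\}^n$ are considered.

Averkov, Hojny and Schymura [AHS] introduced $\operatorname{rc}_\square=\max_q\operatorname{rc}_q$, the best lower bound on $\operatorname{rc}$ that a finite set of points can certify. They proved $\operatorname{rc}_\square(\Delta_n)\le\lceil n/2\rceil+2$. Averkov, Keil and Weltge [AKS] recently proved $\operatorname{rc}(\Delta_n)=O(\log n)$, matching the order of a lower bound of Averkov and Schymura [AS]. This gives $\operatorname{rc}_\square(\Delta_n)=O(\log n)$, the best previous upper bound known to me.

**Theorem D.** *Uniformly in $q\ge1$,*

$$\operatorname{rc}_q(\Delta_n)=(1+o(1))\frac{\log n}{\log\log n}.$$

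*The same therefore holds for $\operatorname{rc}_\square(\Delta_n)$.*

Combined with [AS, AKS], this shows that $\operatorname{rc}(\Delta_n)/\operatorname{rc}_\square(\Delta_n)=\Theta(\log\log n)$.

## 2. Preliminaries

We use standard matroid theory as in [O].

Taking complements in (1) gives $\tau(M^*)=\tau(M)$. Fixing a basis of $M_2$ gives $\tau(M_1)\le\tau(M_1\oplus M_2)$. A new loop can be given a very large weight. So loops, and dually coloops, do not affect $\tau$.

An inequality that holds for all bases cannot be violated by both members of a conflicting pair. Hence

$$m\text{ pairwise conflicting non-bases force }\tau(M)\ge m. \tag{2}$$

This is the hiding-set argument of Kaibel and Weltge [KW].

The *fundamental graph* $\Gamma_B$ of a basis $B$ is the bipartite graph on $E$ in which $a\in B$ and $g\notin B$ are adjacent when $B-a+g$ is a basis. It is also the fundamental graph of $E\setminus B$ in $M^*$. We use two standard facts.

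* **(F1)** If $M$ is connected, then $\Gamma_B$ is connected [O, Section 4.3].
* **(F2)** Let $X$ be a $k$-set. If the subgraph of $\Gamma_B$ induced on $X\mathbin\triangle B$ has no perfect matching, then $X$ is a non-basis. If it has exactly one, then $X$ is a basis [S, Corollary 39.12a and Theorem 39.13].

## 3. Proof of Theorem A

We may remove loops and coloops, since a conflicting family stays conflicting when the coloops are added back to each member. If $h\le1$, the remaining matroid is uniform and $\tau=1$. Assume $h\geq2$.

Put $\beta_i=|T_i|$, $\gamma_i=|G_i|$ and $E_i=G_i\cup T_i$. For a $k$-set $X$ define

$$z_i(X)=|X\cap(E_1\cup\dots\cup E_i)|-(\beta_1+\dots+\beta_i).$$

An integer sequence $(z_0,\dots,z_h)$ comes from a $k$-set exactly when

$$z_0=z_h=0,\qquad-\beta_i\le z_i-z_{i-1}\le\gamma_i\quad(1\le i\le h). \tag{3}$$

The set $X$ is a basis if and only if $|X\cap[j]|-|T\cap[j]|\ge0$ for all $j$. This difference is nondecreasing along gaps and nonincreasing along blocks. So $X$ is a basis if and only if $z_1,\dots,z_{h-1}\ge0$.

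Let $F$ be the graph on $[h-1]$ with an edge $\{i-1,i\}$ for each thin $i$. It is a disjoint union of paths. Its largest matching has size $\nu=\sum_I\lceil|I|/2\rceil$, and its largest independent set has size $h-1-\nu$.

**Upper bound.** Let $i$ be thin, and suppose first that $\gamma_i=1$. On $k$-sets, the two conditions $z_{i-1},z_i\ge0$ are equivalent to the single inequality

$$(n+1)z_i+z_{i-1}\ge0.$$

Indeed, this inequality forces $z_i\ge0$. If $z_i=0$, it gives $z_{i-1}\ge0$. If $z_i\ge1$, then $z_{i-1}\ge z_i-1\ge0$ by (3). When $\beta_i=1$, exchange the roles of $z_i$ and $z_{i-1}$. Merging conditions along a largest matching of $F$ gives $\tau(M)\le h-1-\nu$.

**Lower bound.** For $i\in[h-1]$, define a sequence as follows:

* $z_0=z_h=0$ and $z_i=-1$;
* $z_{i-1}=0$ if $\beta_i=1$, and $z_{i+1}=0$ if $\gamma_{i+1}=1$;
* all remaining entries equal $1$.

It satisfies (3), so it comes from a non-basis $D_i$. If $i\neq j$ are nonadjacent in $F$, then $z(D_i)+z(D_j)\ge0$.

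Following [P, Section 4], sort the multiset union of $D_i$ and $D_j$, and deal its entries alternately to $B$ and $B'$. No entry occurs more than twice, so $B$ and $B'$ are $k$-sets. The initial segment $E_1\cup\dots\cup E_l$ contains at least $2(\beta_1+\dots+\beta_l)$ entries, so each of $B,B'$ receives at least $\beta_1+\dots+\beta_l$ of them. Thus $B$ and $B'$ are bases, and $D_i,D_j$ conflict.

A largest independent set of $F$ now gives $h-1-\nu$ pairwise conflicting non-bases. By (2), this proves the formula and part 1.

**The typical value.** Distinct sets $T\subseteq[n]$ give non-isomorphic matroids [P, Lemma 6.1]. So we may generate $T$ from the first $n$ terms of an infinite sequence of fair coin tosses. The run lengths in that sequence are independent, have mean $2$, and equal $1$ with probability $1/2$. Hence $h/n\to1/4$ almost surely, and successive indices are thin independently with probability $3/4$.

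Scan the indices from left to right, and choose $i$ if it is thin and $i-1$ was not chosen. Exactly $\nu$ indices are chosen. The indicator of being chosen is a Markov chain that moves from $0$ to $1$ with probability $3/4$, and from $1$ to $0$ with probability $1$. The stationary probability of state $1$ is $3/7$. Therefore $\nu/h\to3/7$ and $\tau/n\to\frac14\cdot\frac47=\frac17$ almost surely. ∎

## 4. A lemma on nonnegative vectors

The next lemma will be applied to the slack vectors $\theta-w(B)$ of certain bases. It will produce a non-basis with nonnegative slack.

For $d\ge2$ put

$$\rho=\lceil6\log_2(d+1)\rceil,\qquad R=(d+1)\rho,\qquad Q=(d+1)R,\qquad\kappa=\lceil\log_2Q\rceil,$$

$$\sigma(d)=6dQ\,(4R\kappa)^d.$$

Then $\sigma(d)\le(O(d\log^2d))^d$. Since $\rho\ge9$, we have $2^\rho\ge(d+1)^2\,2^{2\rho/3}>5(d+1)^2\rho=5Q$. Hence

$$2^R>(4Q+1)^{d+1}. \tag{4}$$

**Lemma 1.** *Let $m\ge\sigma(d)$. Let $s_1,\dots,s_m,\eta_1,\dots,\eta_m\in\mathbb R^d_{\ge0}$ satisfy*

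$$\sum_{j<i}\eta_j\le s_i\qquad(1\le i\le m). \tag{5}$$

*Then there are disjoint nonempty sets $P,N\subseteq[m]$ such that $|P|=|N|+1$, the two largest elements of $P\cup N$ lie in $P$, and*

$$\sum_{j\in P}s_j\ \ge\ \sum_{j\in N}(s_j+\eta_j). \tag{6}$$

*Proof.* We run a process that shrinks a set $J$, initially $[m]$, and declares some coordinates $t\in[d]$ *frozen*. Initially none is frozen. We make a freezing step whenever one is possible, and a selection step otherwise. We stop after $R$ selection steps.

*Freezing step.* This is possible if, for some unfrozen $t$ and some $\alpha>0$, the set

$$J'=\{j\in J:\alpha<s_j(t)\le2\alpha\}$$

has at least $|J|/(R\kappa)$ elements. Freeze $t$, put $\alpha_t=\alpha$, and replace $J$ by

$$\{j\in J':\eta_j(t)\le\alpha_t/(2Q)\}.$$

By (5) with $i=\max J'$, the sum of $\eta_j(t)$ over $j\in J'-i$ is at most $2\alpha_t$. So at most $4Q$ elements of $J'$ are discarded.

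*The $u$-th selection step.* Call the current set $J_u$, and let $p_u=\max J_u$. For each unfrozen $t$, let $\mu_{u,t}$ be the maximum of $s_j(t)$ over $j\in J_u-p_u$. Let $O_u\subseteq J_u-p_u$ consist of the largest element of $J_u-p_u$, together with one maximizer for each unfrozen $t$. Thus $1\le|O_u|\le d+1$. Replace $J$ by

$$\{j\in J_u\setminus(O_u+p_u):\ s_j(t)\le\mu_{u,t}/Q\text{ for every unfrozen }t\}.$$

The interval $(\mu_{u,t}/Q,\mu_{u,t}]$ is covered by $\kappa$ intervals of the form $(\alpha,2\alpha]$. Since no freezing step was possible, each $t$ excludes fewer than $|J_u|/R$ elements. So the new set has at least $(1-d/R)|J_u|-(d+2)$ elements.

*The process can be completed.* There are at most $d$ freezing steps. Also $(1-d/R)^R\ge4^{-d}$, because $d/R\le1/2$. So at all times

$$|J|\ \ge\ m(4R\kappa)^{-d}-4dQ-R(d+2)\ \ge\ 2dQ-2Q\ \ge\ 2.$$

The sets $O_1,\dots,O_R$ and $\{p_1\},\dots,\{p_R\}$ are pairwise disjoint, and $\sum_u|O_u|\le Q$.

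*Choosing $P$ and $N$.* Let $t$ be a coordinate that is eventually frozen. Put $v_u(t)=\sum_{j\in O_u}s_j(t)$ if $t$ was frozen before selection $u$, and $v_u(t)=0$ otherwise. To each $I\subseteq[R]$ assign the integers

$$\sum_{u\in I}|O_u|\qquad\text{and}\qquad\Bigl\lfloor\frac2{\alpha_t}\sum_{u\in I}v_u(t)\Bigr\rfloor\quad(t\text{ eventually frozen}).$$

These are at most $d+1$ integers, each in $[0,4Q]$. By (4), two distinct sets $I,I'$ receive the same integers. Removing their common elements leaves disjoint sets $I,I'$, not both empty, with

$$\sum_{u\in I}|O_u|=\sum_{u\in I'}|O_u|,\qquad\Bigl|\sum_{u\in I}v_u(t)-\sum_{u\in I'}v_u(t)\Bigr|<\frac{\alpha_t}2. \tag{7}$$

Let $u_0=\min(I\cup I')$. By symmetry, assume $u_0\in I$. Put $p=p_{u_0}$ and

$$P=\{p\}\cup\bigcup_{u\in I}O_u,\qquad N=\bigcup_{u\in I'}O_u.$$

Then $|P|=|N|+1$ and $1\le|N|\le Q$. Both sets lie in $J_{u_0}$, whose two largest elements belong to $P$.

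*Checking (6).* Suppose $t$ was unfrozen at selection $u_0$. Every element of $N$ survived that step, so

$$\sum_{j\in N}s_j(t)\le\mu_{u_0,t}\le\sum_{j\in P-p}s_j(t).$$

Also $\sum_{j\in N}\eta_j(t)\le s_p(t)$ by (5). Adding these gives (6) in coordinate $t$.

Suppose instead that $t$ was already frozen. By (7) and the freezing step,

$$\sum_{j\in P-p}s_j(t)-\sum_{j\in N}s_j(t)>-\frac{\alpha_t}2,\qquad\sum_{j\in N}\eta_j(t)\le\frac{\alpha_t}2,\qquad s_p(t)>\alpha_t.$$

Again (6) holds in coordinate $t$. ∎

## 5. The upper bound in Theorem B

We show that a long chain of cyclic flats forces either many separated induced paths or a large star in a fundamental graph, and that both need many inequalities.

**Lemma 2.** *Let $B$ be a basis of a matroid $M$. Suppose that $\Gamma_B$ contains induced paths $b_i\,a_i\,g_i\,c_i$ for $i\in[m]$, with $a_i,c_i\in B$. Suppose that for $i\ne j$, neither $a_i$ nor $b_i$ is equal or adjacent to a vertex of the $j$-th path. Then $\tau(M)\ge m$.*

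*Proof.* The $g_i$ are distinct, since $a_i$ is adjacent to $g_i$ and to no $g_j$ with $j\neq i$. For $i,j\in[m]$ define the $k$-set

$$X_{ij}=\Bigl(B\setminus\bigl(\{c_i\}\cup\{a_l:l\ne j\}\bigr)\Bigr)\cup\{b_i\}\cup\{g_l:l\ne j\}.$$

In the graph induced on $X_{ii}\mathbin\triangle B$, the vertex $b_i$ is isolated. By (F2), $X_{ii}$ is a non-basis.

Now let $i\ne j$, and consider the graph induced on $X_{ij}\mathbin\triangle B$. The only neighbor of $b_i$ is $a_i$. For $l\ne i,j$, the only neighbor of $a_l$ is $g_l$. The two remaining vertices $c_i,g_i$ are adjacent. So there is exactly one perfect matching, and $X_{ij}$ is a basis.

Since $\mathbf 1_{X_{ii}}+\mathbf 1_{X_{jj}}=\mathbf 1_{X_{ij}}+\mathbf 1_{X_{ji}}$, the sets $X_{ii}$ conflict pairwise. Apply (2). ∎

For the rest of this section, let $M$ be connected of height $h\ge2$, and assume (1) with $d\ge2$. As $M$ has no loops or coloops, a longest chain of cyclic flats has the form

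$$\varnothing=Z_0\subsetneq\dots\subsetneq Z_h=E.$$

Call $L_i=Z_i\setminus Z_{i-1}$ the $i$-th *layer*. Choose a basis $B$ with $|B\cap Z_i|=r(Z_i)$ for every $i$. Then $\Gamma_B$ has two properties.

* **(L1)** If $a\in B\cap L_i$ is adjacent to $g\in L_j\setminus B$, then $i\le j$.
* **(L2)** Every element has a neighbor in its own layer.

Property (L1) holds because $B\cap Z_j$ spans $g$. For (L2), an element of $L_i\setminus B$ with no neighbor in $L_i$ would be spanned by the flat $Z_{i-1}$. An element of $L_i\cap B$ with no neighbor in $L_i$ would, by (L1), be a coloop of $M|Z_i$. Both are impossible.

This setting is self-dual. The sets $E\setminus Z_i$ are cyclic flats of $M^*$, and $E\setminus B$ meets each of them in a basis of that flat. Passing to $M^*$ keeps the graph and the layers, and reverses the order of the layers.

**Lemma 3.** *Every element has neighbors in fewer than $\sigma(d)$ layers other than its own.*

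*Proof.* By duality it suffices to treat an element $g\notin B$. Suppose it has neighbors $a_1,\dots,a_m$ in distinct layers other than its own, where $m=\sigma(d)$. By (L1), these layers are lower than that of $g$. Number the $a_i$ in increasing order of layer. By (L2), choose a neighbor $b_i$ of $a_i$ in the same layer. Put

$$s_i=\theta-w(B-a_i+g)\ge0,\qquad\delta_i=w(b_i)-w(a_i),$$

and let $\eta_i$ be the coordinatewise positive part of $\delta_i$.

Let $I\subseteq[i-1]$. By (L1), the graph induced on $\{a_j,b_j:j\in I\}\cup\{a_i,g\}$ has a triangular biadjacency matrix with ones on the diagonal. So it has exactly one perfect matching. By (F2), replacing $a_j$ by $b_j$ in $B-a_i+g$ for all $j\in I$ gives a basis. Hence $\sum_{j\in I}\delta_j\le s_i$. In coordinate $t$, take $I=\{j<i:\delta_j(t)>0\}$. This proves (5).

Let $P,N$ be given by Lemma 1, and put

$$X=\bigl((B+g)\setminus\{a_j:j\in P\}\bigr)\cup\{b_j:j\in N\}.$$

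Because $|P|=|N|+1$, this is a $k$-set, and

$$\theta-w(X)=\sum_{j\in P}s_j-\sum_{j\in N}(s_j+\delta_j)\ge0.$$

So $X$ is a basis by (1).

Let $l=\max N$, and let $Z$ be the first flat of the chain that contains $a_l$. The flat $Z$ contains $b_j$ for all $j\in N$. At least two elements of $P$ exceed $l$, so $Z$ contains $a_j$ for at most $|P|-2$ indices $j\in P$. Therefore

$$|X\cap Z|\ge r(Z)+|N|-(|P|-2)=r(Z)+1.$$

This contradicts the independence of $X$. ∎

*Proof of the upper bound.* Write $\sigma=\sigma(d)$. By (F1), every layer has an edge to another layer. Dualizing if necessary, assume that the set $V$ of indices $i$ for which $L_i$ has an edge to a higher layer satisfies $|V|\ge h/2$.

For $i\in V$, choose such an edge $a_ig_i$ with $a_i\in L_i$. By (L1), $a_i\in B$. By (L2), choose a neighbor $b_i$ of $a_i$ in $L_i$, and a neighbor $c_i$ of $g_i$ in the layer of $g_i$. By (L1), $b_i$ and $c_i$ are nonadjacent. So $b_i\,a_i\,g_i\,c_i$ is an induced path.

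For distinct $i,j\in V$, draw an arc $i\to j$ if some vertex of the $i$-th path lies in $L_j$ or has a neighbor there. By Lemma 3, every outdegree is less than $4\sigma$. Every subgraph of the underlying undirected graph therefore has a vertex of degree less than $8\sigma$, so this graph is $8\sigma$-colorable.

It thus has an independent set of size at least $h/(16\sigma)$. The corresponding paths satisfy the hypotheses of Lemma 2. Hence

$$h\le16\,d\,\sigma(d)\le(Cd\log^2d)^d.\qquad∎$$

## 6. The lower bound in Theorem B, and Theorem D

Fix an integer $q\ge1$. Call a nonnegative real matrix $S$ with $m$ columns *good* if the only solutions of

$$y\in\{-q,\dots,q\}^m,\qquad\sum_jy_j=1,\qquad Sy\ge0$$

are the unit vectors. Deleting columns or adding zero rows preserves goodness. As in [AHS], we exploit the finiteness of the box by using coefficients of very different sizes.

**Lemma 4.** *For all integers $\ell\ge1$ and $b\ge0$, there is a good matrix with $b(\ell+2)$ rows and $(b!)^\ell$ columns.*

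*Proof.* We use induction on $b$. The matrix with no rows and one column is good. Let $b\ge1$, let $S'$ be the matrix for $b-1$, and put $m=(b!)^\ell$.

Split $[m]$ into consecutive intervals $C_p$ of size $((b-1)!)^\ell$, indexed by the words $p\in[b]^\ell$ in lexicographic order. For a shorter word $u$, let $C_u$ be the union of the $C_p$ for which $p$ begins with $u$. This is again an interval. Let $y^u$ be the vector obtained from $y$ by setting all entries outside $C_u$ to zero.

Define two linear forms with positive coefficients:

$$\varphi(y)=\sum_j(q+1)^{-j}y_j,\qquad\psi(y)=\sum_jy_j-\varphi(y).$$

For nonzero $y\in\{-q,\dots,q\}^m$, we have $0<|\varphi(y)|<1$, and $\varphi(y)$ has the sign of the first nonzero entry of $y$.

Given linear forms $f_1,f_2,\dots$ in a finite list, let $\operatorname{lex}(f_1,f_2,\dots)=\sum_i\Lambda^if_i$. Here $\Lambda>0$ is so large that, on $\{-q,\dots,q\}^m$, this form has the sign of the last nonzero $f_i(y)$.

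Let $S_0$ have the following $b\ell+2$ rows, where words are listed in lexicographic order:

1. the form $\varphi(y)$;
2. the form $\operatorname{lex}\bigl(\varphi(y^p):p\in[b]^\ell\bigr)$;
3. for each $(i,a)\in[\ell]\times[b]$, the form $\operatorname{lex}\bigl(\psi(y^{ua}):u\in[b]^{i-1}\bigr)$.

Add zero rows to reach $b(\ell+2)$ rows. The matrix $S_0$ is nonnegative.

**Claim.** *If $y\in\{-q,\dots,q\}^m$ has sum $1$ and $S_0y\ge0$, then $y$ is supported in a single $C_p$ with $p\in[b]^\ell$.*

Let $p$ be the last word of length $\ell$ with $y^p\ne0$. Let $W$ consist of $p$ and all words $p_1\cdots p_{i-1}a$ with $i\in[\ell]$ and $a<p_i$. The intervals $C_v$ for $v\in W$ are disjoint and cover the support of $y$. The last of them is $C_p$.

For each $i$, the word $p_1\cdots p_{i-1}$ is the last word $u$ of length $i-1$ with $y^u\ne0$. So the rows of type 3 give $\psi(y^v)\ge0$ for every $v\in W$. That is,

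$$\sum_jy^v_j\ \ge\ \varphi(y^v)\ >\ -1\qquad(v\in W).$$

The sums on the left are therefore nonnegative integers, and they add up to $1$. It follows that $\varphi(y^v)>0$ for at most one $v\in W$.

The row of type 2 gives $\varphi(y^p)>0$. The row of type 1 says that the first nonzero entry of $y$ is positive. So $\varphi(y^v)>0$ for the $v\in W$ whose interval contains that entry. Hence that $v$ is $p$, and $y$ is supported in $C_p$. This proves the claim.

On the columns $C_p$, only $\ell+2$ rows of $S_0$ are nonzero: the first two, and the rows indexed by $(i,p_i)$. The other $(b-1)(\ell+2)$ rows leave room for a copy of $S'$. Let $S_1$ consist of these copies, one for each $p$, and of zeros elsewhere.

Put $S=S_0+\varepsilon S_1$, where $\varepsilon>0$ is so small that $Sy\ge0$ implies $S_0y\ge0$ on $\{-q,\dots,q\}^m$. Suppose $y$ lies in this box, has sum $1$, and satisfies $Sy\ge0$. By the claim, $y$ is supported in some $C_p$. The rows containing the corresponding copy of $S'$ give $S'(y|_{C_p})\ge0$. So $y$ is a unit vector, and $S$ is good. ∎

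For large $d$, take $\ell=\lceil\log d\rceil$ and $b=\lfloor d/(\ell+2)\rfloor$. We obtain a good matrix with $d$ rows and $f(d)=(b!)^\ell$ columns. The number $f(d)$ does not depend on $q$. Since $b\ell=d-O(d/\log d)$,

$$\log f(d)\ge b\ell(\log b-1)=d\log d-d\log\log d-O(d). \tag{8}$$

*End of the proof of Theorem B.* Let $m=f(d)$, and let $S$ be a good $d\times m$ matrix for $q=1$. The edge set of $K_{2,m}$ is the union of $m$ two-edge paths $E_1,\dots,E_m$ with common ends. The matroid $M(K_{2,m})$ is connected and has rank $m+1$.

For a set $X$ of $m+1$ edges, put $y_j=|X\cap E_j|-1$. Then $y\in\{-1,0,1\}^m$ has sum $1$. The set $X$ is a spanning tree if and only if $y$ is a unit vector, that is, if and only if $Sy\ge0$. Hence $\tau(M(K_{2,m}))\le d$.

The empty set and the sets $E_1\cup\dots\cup E_j$ for $2\le j\le m$ are cyclic flats. So $H(d)\ge f(d)-1$, and (8) gives the lower bound. Small values of $d$ are covered by decreasing $c$.

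The same argument applies to every $m$ with $2\le m\le f(d)$. Since $\log f(d)\ge(1-o(1))d\log d$ and $\log H(d)\le(1+o(1))d\log d$, the last two assertions of the theorem follow. ∎

*Proof of Theorem D.* Suppose $f(d)\ge n+1$. Take a good $d\times(n+1)$ matrix $S$ for the box size $nq+1$. For $x\in\{-q,\dots,q\}^n$ put $y=(x,\,1-\sum_jx_j)$. Then $Sy\ge0$ if and only if $x\in\Delta_n$. So $\operatorname{rc}_q(\Delta_n)\le d$, and (8) gives the upper bound.

Conversely, suppose $d$ inequalities describe $\Delta_n$ within $\{-1,0,1\}^n$. We may assume $d\ge2$. Let $s_j\ge0$ be their slack vector at $e_j$. If $n\ge\sigma(d)$, apply Lemma 1 with all $\eta_j=0$. The point $\mathbf 1_P-\mathbf 1_N$ is an affine combination of the $e_j$, so its slack is $\sum_Ps_j-\sum_Ns_j\ge0$. But it has a negative entry, a contradiction. Thus $n<\sigma(d)$, which gives the lower bound because $\log\sigma(d)\sim d\log d$. ∎

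## 7. Proof of Theorem C

**Part 1.** A connected non-uniform matroid has a non-spanning circuit. The closure of this circuit is a proper nonempty cyclic flat, so the height is at least $2$. As in Section 5, properties (F1), (L1) and (L2) give an induced path $b\,a\,g\,c$ in a fundamental graph, with $a$ and $c$ in the basis. The fundamental graph of a direct sum is the disjoint union of those of the summands. By Lemma 2, $M$ has at most $d$ non-uniform components.

Every component has threshold dimension at most $d$. So to bound the number of clone classes, we may assume that $M$ is connected and has at least two elements.

For $U\subseteq E$, let $Z(U)$ be the union of the circuits contained in $\operatorname{cl}(U)$. It is a cyclic flat, and it is monotone in $U$. We have $r(U)=r(Z(U))+|\operatorname{cl}(U)\setminus Z(U)|$. Hence, for every set $X$,

$$|X\cap U|-r(U)\le|X\cap Z(U)|-r(Z(U)).$$

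Consider one inequality $w_t(X)\le\theta_t$ of (1). Write $w_t=\lambda_0\mathbf 1_E+\sum_{i\ge1}\lambda_i\mathbf 1_{U_i}$, where the $U_i$ form a chain and $\lambda_i>0$ for $i\geq 1$. Some basis meets each $U_i$ in $r(U_i)$ elements, so $\theta_t\ge\lambda_0k+\sum_{i\ge1}\lambda_ir(U_i)$. Thus every $k$-set $X$ satisfies

$$w_t(X)-\theta_t\le\sum_{i\ge1}\lambda_i\bigl(|X\cap Z(U_i)|-r(Z(U_i))\bigr).$$

The right side is nonpositive on bases. We may therefore replace the $t$-th inequality by the requirement that the right side be nonpositive.

The sets $Z(U_i)$, together with $\varnothing$ and $E$, form a chain of cyclic flats. So the new weights take at most $H(d)$ values. After doing this for every $t$, the map $w$ takes at most $H(d)^d$ values. Elements of equal weight are clones.

**Part 2.** Every cyclic flat $Z$ is a union of clone classes. Indeed, suppose $e\in Z$ has a clone $f\notin Z$, and choose a circuit $K$ with $e\in K\subseteq Z$. Then $K-e+f$ is a circuit, so $f\in\operatorname{cl}(Z)=Z$, a contradiction.

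If $X$ contains a circuit $K$, then the cyclic flat $Z=\operatorname{cl}(K)$ satisfies $|X\cap Z|>r(Z)$. Consequently, in any matroid,

$$X\text{ is independent}\iff|X\cap U|\le r(U)\text{ for all nonempty unions }U\text{ of clone classes}. \tag{9}$$

Let $E_1,E_2,\dots$ be the components of $M$, and let $n=|E|$. The single equation

$$\sum_i(n+1)^i\bigl(|X\cap E_i|-r(E_i)\bigr)=0$$

holds if and only if $|X\cap E_i|=r(E_i)$ for every $i$. It costs two inequalities, and the uniform components need nothing more. Applying (9) to each non-uniform component costs at most $2^c$ further inequalities in total.

**Part 3.** By (9), a matroid is determined up to isomorphism by the sizes of its clone classes and the ranks of their unions. By part 1, there are therefore only $n^{O_d(1)}$ connected matroids with $\tau\le d$ on at most $n$ elements.

Let $u_n$ be the number of $n$-element direct sums of uniform matroids. This sequence is nondecreasing, and these matroids have $\tau\le2$ by the proof of part 2. By part 1, the number of $n$-element matroids with $\tau\le d$ lies between $u_n$ and $n^{O_d(1)}u_n$.

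There are two connected uniform matroids on one element, and $s-1$ on $s\ge2$ elements. Hence

$$\Bigl(\sum_nu_nx^n\Bigr)\prod_{s\ge1}(1-x^s)^{-1}=(1-x)^{-2}\prod_{s\ge1}(1-x^s)^{-s}.$$

The two products generate the numbers $p(n)$ of partitions and $pp(n)$ of plane partitions. Comparing coefficients gives

$$\frac{pp(n)}{(n+1)\,p(n)}\le u_n\le(n+1)^2\,pp(n).$$

Finally, $\log p(n)=O(\sqrt n)$, and Wright [W] proved that $\log pp(n)\sim3(\zeta(3)/4)^{1/3}n^{2/3}$. ∎
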